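\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Optimal convergence rate of a signed particle approximation for fractional scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic particle method of Jourdain and Roux for one-dimensional scalar conservation laws with a fractional Laplacian of order $\alpha\in(0,2]$. The method uses $N$ signed particles, an Euler step $h$, and a distance $\varepsilon$ below which particles of opposite signs are killed. For every initial condition of bounded variation and every flux with Lipschitz derivative, we prove that the mean error in a weighted $\LL^1$ norm is $\mathcal O(N^{-1/2}+h+\varepsilon)$. The estimate holds for each $\alpha$, including the range $\alpha<1$ where shocks may persist, and it is uniform as the viscosity vanishes. No relation between the parameters is required, and the killing may be omitted. Each term is of optimal order. The proof also shows that, in dimension one, the transport-collapse scheme and the splitting of convection and diffusion converge at first order in $\LL^1$ for general data of bounded variation, uniformly in time and in the viscosity.
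\end{abstract}

\section*{Introduction}

This paper deals with the error made when the fractional conservation law
\begin{equation}\label{eq:frac}
\partial_tv+\partial_xA(v)+\sigma^\alpha(-\Delta)^{\frac\alpha2}v=0,\qquad(t,x)\in\R_+\times\R,
\end{equation}
with $0<\alpha\le2$ and $\sigma>0$, or its inviscid limit
\begin{equation}\label{eq:inv}
\partial_tv+\partial_xA(v)=0,
\end{equation}
is solved by a stochastic particle method. The derivative $\partial_xv$ is represented by $N$ signed point masses. They follow an Euler scheme of step $h$, with drift $A'(v)$ and independent $\alpha$-stable noises. In continuous time, such systems were studied in \cite{J02,JMW} for $\alpha>1$.

Jourdain and Roux \cite{JR} introduced the discrete scheme for all $\alpha$ and proved its convergence by compactness, without a rate. They kill pairs of opposite particles closer than a threshold $\varepsilon$. When $\alpha\le1$ or $\sigma\to0$, their theorems need several relations between the parameters, among them $N^{-\lambda}\le4h\sup|A'|\le\varepsilon$ for some $\lambda>0$. Their simulations \cite[Section 4.1]{JR} suggest an error of order $N^{-1/2}+h$, also for $\alpha<2$ and non-monotone data.

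The rates that we know of concern $\alpha=2$ and a fixed viscosity. Bossy and Talay \cite{BT96,BT97} obtained $N^{-1/2}+h^{1/2}$ for the Burgers equation, including non-monotone data. For monotone data, Bossy \cite{Bossy} reached $N^{-1/2}+h$ under smoothness assumptions. Bencheikh and Jourdain \cite{BJ} extended this bound to Lipschitz $A'$ and non-smooth monotone data, and also estimated the bias.

We prove the rate $N^{-1/2}+h+\varepsilon$ for every $\alpha\in(0,2]$ and every datum of bounded variation, with a constant that stays bounded as $\sigma\to0$. The starting point is that the drift step of the particles is, up to a small error, the transport-collapse operator of Brenier \cite{Brenier} and Giga and Miyakawa \cite{GM}. The known rate for that deterministic scheme is $h^{1/2}$, proved in any dimension by Gess, Perthame and Souganidis \cite{GPS}. We improve it to $h$ in dimension one. We obtain the same order for the splitting of convection and diffusion, a classical method \cite{HKLR} for which we know of no earlier first-order bound in this generality. It then remains to estimate the random fluctuations uniformly in $h$ and $\sigma$.

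We normalize the data as in \cite{JR}. After an affine change of $v$ and $A$, a non-constant datum of bounded variation takes the form $v_0=H*u_0$, where $H=\mathbf1_{[0,\infty)}$ and $|u_0|$ is a probability measure. Set $\gamma=\mathrm du_0/\mathrm d|u_0|\in\{\pm1\}$ and $a=A'$. Only the values of $a$ on $[-1,1]$ matter, and we extend it by constants. We write $M=\sup|a|$. Except in Theorem \ref{theo:C1}, $a$ is assumed to be Lipschitz continuous, with constant $L>0$.

The paper has four sections.\\
Section 1 describes the particle system.\\
Section 2 recalls the notion of solution and introduces the deterministic operators.\\
Section 3 contains the error estimates and their proofs.\\
Section 4 shows that the rates cannot be improved.

We fix a horizon $T$ and a bound $\bar\sigma$ on $\sigma$. The letter $K$ stands for constants that depend only on $\alpha,T,\bar\sigma,M$ and $L$.

\section{The particle approximation}

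Let $N\ge1$, $0<h\le1$, $\varepsilon\ge0$ and $0<\sigma\le\bar\sigma$. Let $Z$ be the L\'evy process with $\E e^{i\xi Z_t}=e^{-t|\xi|^\alpha}$. We take independent copies $Z^1,\dots,Z^N$ of $Z$ and, independently of them, independent initial positions $X_0^1,\dots,X_0^N$ of law $|u_0|$. Particle $i$ carries the sign $\gamma_i=\gamma(X_0^i)$. The approximate solution is
$$v^N_t(x)=\frac1N\sum_{i\text{ alive at time }t}\gamma_iH(x-X_t^i).$$
At each time $kh$, $k\ge0$, some disjoint pairs of particles are killed. Each pair consists of two particles of opposite signs at distance less than $\varepsilon$. The function $v^N_{kh}$ is computed after the killing, and the survivors move according to
\begin{equation}\label{eq:euler}
X_t^i=X_{kh}^i+(t-kh)\,a\big(v^N_{kh}(X_{kh}^i)\big)+\sigma(Z_t^i-Z_{kh}^i),\qquad kh\le t\le(k+1)h.
\end{equation}

In \cite{JR}, pairs are removed from left to right until no eligible pair remains. We allow any rule that depends only on the past. The choice $\varepsilon=0$ gives the scheme without killing.

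\section{Notion of solutions and deterministic operators}

Let $\cL=-\sigma^\alpha(-\Delta)^{\alpha/2}$ and $P_tf(x)=\E f(x+\sigma Z_t)$. For $\alpha<2$,
$$\cL f(x)=\int_0^\infty\big(f(x+z)+f(x-z)-2f(x)\big)\nu(z)\dx z,\qquad\nu(z)=c_\alpha\sigma^\alpha z^{-1-\alpha}.$$
Cutting this integral at $r>0$ gives $\cL=\cL^{\le r}+\cL^{>r}$. For $\alpha=2$ we put $\cL^{>r}=0$. A bounded function $v$ is an entropy solution of \eqref{eq:frac} if
\begin{equation}\label{eq:entropy}
\int_\R\eta(v_0)g_0+\int_0^\infty\!\!\int_\R\Big(\eta(v)(\partial_tg+\cL^{\le r}g)+\psi(v)\partial_xg+\eta'(v)\,g\,\cL^{>r}v\Big)\ge0
\end{equation}
for all $r>0$, all smooth convex $\eta$ with $\psi'=\eta'a$, and all smooth compactly supported $g\ge0$. For $\sigma=0$ this defines entropy solutions of \eqref{eq:inv}.

Every bounded datum has a unique entropy solution, which is continuous in time with values in $\LL^1_{\rm loc}$. This is due to Kruzhkov \cite{Kruzhkov} for $\sigma=0$ and to Alibaud \cite{Alibaud} for $\alpha<2$, and is classical for $\alpha=2$. When $\alpha>1$ and $\sigma>0$, it is also the unique bounded weak solution \cite{J02,JMW}. We denote by $v^\sigma$ the entropy solution starting from $v_0$, and by $\cS_t$ the solution operator of \eqref{eq:inv}.

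Let $\cB$ be the set of functions $f:\R\to[-1,1]$ of total variation $\TV(f)\le1$. It contains $v_0$ and $v^N_t$. The transport-collapse operator moves each level set of $f\in\cB$ at its own speed:
$$\cT_tf(x)=-1+\int_{-1}^1\mathbf1_{\{f(x-ta(\xi))>\xi\}}\dx\xi.$$
Each operator $\mathcal O\in\{P_t,\cT_t,\cS_t\}$ commutes with translations, is continuous on $\cB$ for the $\LL^1_{\rm loc}$ topology, and satisfies
\begin{equation}\label{eq:contr}
\int(\mathcal Of-\mathcal Og)^+\le\int(f-g)^+.
\end{equation}
For $P_t$ and $\cT_t$ this follows from the definitions, and for $\cS_t$ from \cite{Kruzhkov}. In particular, these operators do not increase the total variation, and they preserve $\cB$. If $\zeta$ is Lipschitz with $tL\operatorname{Lip}(\zeta)<1$, then $\cT_t\zeta(x)$ is the unique root of $\xi=\zeta(x-ta(\xi))$. This is the solution given by the characteristics, so that
\begin{equation}\label{eq:agree}
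\cT_t\zeta=\cS_t\zeta.
\end{equation}
Writing $\langle\phi,f\rangle=\int\phi f$, a change of variables gives, for integrable $\phi$,
\begin{equation}\label{eq:dual}
\langle\phi,\cT_tf-\cT_tg\rangle=\int_\R(f-g)(x)\int_0^1\phi\Big(x+ta\big(\theta f(x)+(1-\theta)g(x)\big)\Big)\dx\theta\dx x.
\end{equation}

As in \cite{JR}, errors are measured in the norm $\|f\|_w=\int|f(x)|\frac{\mathrm dx}{1+x^2}$. Some weight is needed, because for signed data $v_t^N$ and $v_t^\sigma$ generally have different limits at $+\infty$. In the proofs we use the larger norm
$$\|f\|_\varpi=\int|f|\varpi,\qquad\varpi(x)=(1+x^2)^{-\frac{1+\min(\alpha,1)}2}.$$
This weight satisfies
\begin{equation}\label{eq:weight}
\varpi(x+z)\le e^{|z|}\varpi(x),\qquad P_t\varpi\le e^{Ct}\varpi,
\end{equation}
with $C=C(\alpha,\bar\sigma)$. The second inequality follows from $\cL\varpi\le C\varpi$, which is clear for $\alpha=2$. For $\alpha<2$, cut the integral at $r=\frac12\sqrt{1+x^2}$. By Taylor's formula the small jumps contribute at most $C\varpi(x)$, and the large ones contribute at most $\nu(r)\int\varpi\le C\varpi(x)$. By \eqref{eq:dual} and \eqref{eq:weight}, $\cT_t$ and $P_t$ are Lipschitz for $\|\cdot\|_\varpi$, with constants $e^{Mt}$ and $e^{Ct}$.

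\section{Statement of the results}

We prove three theorems. The first two give rates for the fractional and the inviscid equations.

\begin{theo}\label{theo:frac}
Let $0<\alpha\le2$. For all $N\ge1$, $0<h\le1$, $\varepsilon\ge0$ and $0<\sigma\le\bar\sigma$,
$$\sup_{t\le T}\E\|v_t^N-v_t^\sigma\|_w\le K\left(\frac1{\sqrt N}+h+\varepsilon\right).$$
\end{theo}

\begin{theo}\label{theo:inv}
Let $0<\alpha\le2$. For all $N\ge1$, $0<h\le1$, $\varepsilon\ge0$ and $0<\sigma\le1/2$,
$$\sup_{t\le T}\E\|v_t^N-v_t^0\|_w\le K\left(\frac1{\sqrt N}+h+\varepsilon+e_\alpha(\sigma)\right),\qquad
e_\alpha(\sigma)=\begin{cases}\sigma^\alpha&\text{if }\alpha<1,\\\sigma\log(1/\sigma)&\text{if }\alpha=1,\\\sigma&\text{if }\alpha>1.\end{cases}$$
\end{theo}

The term $e_\alpha(\sigma)$ is the usual vanishing viscosity error, see \cite{Alibaud}. The third theorem keeps the regularity assumed in \cite{JR} and removes all the relations between the parameters from their Theorems 3.1 and 3.2.

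\begin{theo}\label{theo:C1}
Let $0<\alpha\le2$ and assume only that $A$ is $\mathcal C^1$. If $h_N\to0$, $\varepsilon_N\to0$ and $(\sigma_N)$ is positive and bounded, then
$$\lim_{N\to\infty}\sup_{t\le T}\E\|v_t^N-v_t^{\sigma_N}\|_w=0.$$
If $\sigma_N\to0$, the same holds with $v^0$ in place of $v^{\sigma_N}$.
\end{theo}

The error splits into three parts, two of which are deterministic. Given $0=t_0<\dots<t_n$ with $h_k=t_k-t_{k-1}\le h$, define
$$y_0=z_0=v_0,\qquad y_k=P_{h_k}\cT_{h_k}y_{k-1},\qquad z_k=P_{h_k}\cS_{h_k}z_{k-1}.$$
The next two propositions hold in the unweighted norm, for all $n$ and all $\sigma\ge0$.

\begin{prop}\label{prop:collapse}
We have $\|y_n-z_n\|_{\LL^1(\R)}\le320\,Lh$.
\end{prop}

\begin{prop}\label{prop:split}
We have $\|z_n-v^\sigma_{t_n}\|_{\LL^1(\R)}\le10\,Lh/\alpha$.
\end{prop}

The third part is the random fluctuation. For $t=nh+s$ with $0\le s<h$, put $\bar v_t=P_s\cT_s(P_h\cT_h)^nv_0$.

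\begin{prop}\label{prop:fluct}
For $t\le T$,
$$\E\|v_t^N-\bar v_t\|_\varpi\le K\big(N^{-1/2}+h+\varepsilon\big).$$
If another function $\tilde a$ is used in \eqref{eq:euler}, while $\bar v$ is unchanged, the bound holds with an additional term $K'\sup|\tilde a-a|$, where $K'$ depends only on $\alpha,T,\bar\sigma$ and $M$.
\end{prop}

These propositions are proved in Sections \ref{sec:collapse} to \ref{sec:fluct}. Each relies on one lemma, whose proof is deferred to Section \ref{sec:lemmas}. We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{theo:frac}, \ref{theo:inv} and \ref{theo:C1}]
Theorem \ref{theo:frac} follows by adding the three estimates.

For Theorem \ref{theo:inv}, let $y_k^0$ be the sequence $y_k$ for $\sigma=0$, and set $d_k(s)=\|y_k(\cdot+s)-y_k^0\|_\varpi$. Then $d_k(s)\le e^{Mh_k}\E\,d_{k-1}(s+\sigma Z_{h_k})$ and $d_0(s)\le K(1\wedge|s|)$. For $t_n\le T$ this gives
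$$d_n(0)\le K\E(1\wedge|\sigma Z_T|)\le Ke_\alpha(\sigma).$$
We conclude with Proposition \ref{prop:fluct} and the case $\sigma=0$ of Proposition \ref{prop:collapse}.

For Theorem \ref{theo:C1}, choose Lipschitz functions $a^\delta$ with $|a^\delta|\le M$ and $|a^\delta-a|\le\delta$. By the coarea formula, the corresponding operators satisfy $\|\cT_h^\delta f-\cT_h^{\delta'}f\|_{\LL^1}\le h(\delta+\delta')$ on $\cB$. We iterate this bound and let $h\to0$ in Propositions \ref{prop:collapse} and \ref{prop:split}. The corresponding entropy solutions therefore satisfy $\|v_t^{\sigma,\delta}-v_t^{\sigma,\delta'}\|_{\LL^1}\le t(\delta+\delta')$. Their limit as $\delta'\to0$ satisfies \eqref{eq:entropy}, so $\|v_t^{\sigma,\delta}-v_t^\sigma\|_{\LL^1}\le t\delta$ for every $\sigma\ge0$. Now apply the preceding estimates to $a^\delta$, with $\tilde a=a$ in Proposition \ref{prop:fluct}. The upper limit of the error as $N\to\infty$ is at most $(K'+T)\delta$, and $\delta$ is arbitrary.
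\end{proof}

\subsection{Proof of Proposition \ref{prop:collapse}}\label{sec:collapse}

At a shock, $\cT_h$ and $\cS_h$ differ by order $h$ in a single step, so we cannot add up the local errors. We use instead a relation between two functions that persists when one is evolved by $\cT$ and the other by $\cS$. As in Kuznetsov's method \cite{Kuznetsov}, it involves their translates.

Set $\ell=2Lh$ and $\kappa=20\ell$. For $f,g\in\cB$, write $f\preceq g$ if
\begin{equation}\label{eq:order}
\int\big(f(x+s)-g(x)\big)^+\dx x\le\frac{s^2}{2\kappa}\qquad\text{for all }s\in\R.
\end{equation}
This implies $f\le g$ almost everywhere. Conversely, if $f\le g$, the left-hand side is at most $|s|$. Hence it is enough to check \eqref{eq:order} for $|s|\le2\kappa$.

\begin{lem}\label{lem:between}
Let $f,g\in\cB$ be continuous, with $f\preceq g$. Assume that for every $\xi$, all connected components of $\{f>\xi\}$ and of $\{g<\xi\}$ are longer than $3\kappa$. Then for each $|s|\le2\kappa$ there is a $\frac1\ell$-Lipschitz function $\zeta:\R\to[-1,1]$ such that
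$$\int\big(f(\cdot+s)-\zeta\big)^++\int(\zeta-g)^+\le\frac{s^2}{2\kappa}.$$
\end{lem}

Together with \eqref{eq:contr} and \eqref{eq:agree}, the lemma shows that under its assumptions
\begin{equation}\label{eq:persist}
P_t\cT_tf\preceq P_t\cS_tg\quad\text{and}\quad P_t\cS_tf\preceq P_t\cT_tg,\qquad t\le h.
\end{equation}

To enforce the assumption on the components, we use the opening and closing of mathematical morphology \cite{Serra}. For continuous $f$ and $g$, set
$$f^\circ(x)=\sup_{|y-x|\le3\kappa/2}\ \inf_{|z-y|\le3\kappa/2}f(z),\qquad g^\bullet=-(-g)^\circ.$$
These functions are continuous, with $f^\circ\le f$ and $g^\bullet\ge g$. The set $\{f^\circ>\xi\}$ is obtained from $\{f>\xi\}$ by deleting the components of length at most $3\kappa$. Each deletion removes two endpoints. The coarea formula thus gives
\begin{equation}\label{eq:opening}
\|f-f^\circ\|_{\LL^1}\le\frac{3\kappa}2\big(\TV(f)-\TV(f^\circ)\big),
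\end{equation}
and the same holds for $g^\bullet$.

By approximation and Fatou's lemma, we may assume that $\sigma>0$ and that $v_0$ is continuous. Define continuous functions in $\cB$ by
$$f_0=v_0,\quad g_0=\sup_{|s|\le\kappa}v_0(\cdot+s),\quad f_k=P_{h_k}\cT_{h_k}f_{k-1}^\circ,\quad g_k=P_{h_k}\cS_{h_k}g_{k-1}^\bullet.$$
The coarea formula gives $\TV(g_0)\le1$ and $\|g_0-v_0\|_{\LL^1}\le\kappa$. For the pair $(f_0,g_0)$, the left-hand side of \eqref{eq:order} is at most $(|s|-\kappa)^+$, so $f_0\preceq g_0$. Since $f\preceq g$ implies $f^\circ\preceq g^\bullet$, it follows from \eqref{eq:persist} that $f_k\preceq g_k$ for all $k$. In particular $f_n\le g_n$.

No step increases the total variation, so the errors \eqref{eq:opening} telescope:
$$\|f_n-y_n\|_{\LL^1}\le\tfrac32\kappa,\qquad\|g_n-z_n\|_{\LL^1}\le\kappa+\tfrac32\kappa.$$
Hence $\int(y_n-z_n)^+\le4\kappa$. Exchanging the roles of $\cT$ and $\cS$ bounds the negative part in the same way. Finally, $8\kappa=320Lh$.\qed

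\subsection{Proof of Proposition \ref{prop:split}}\label{sec:split}

We join the splitting scheme to the exact solution by a family of equations and differentiate along the family, as Evans \cite{Evans} does for vanishing viscosity. The derivative is controlled by a maximum principle in two space variables, in the spirit of \cite{KNV}. The case $\sigma=0$ is trivial, so let $\sigma>0$.

For a function $f$ and $x\le y$, write $[f]=[f](x,y)=f(y)-f(x)$. For $\alpha=2$, put $\cL_2=\sigma^2(\partial_x^2+\partial_y^2)$. For $\alpha<2$ and $d=y-x>0$, put
\begin{align}
\cL_2\Phi(x,y)=\int_0^\infty\Big\{&\big(\Phi(x,y+z)+\Phi(x-z,y)-2\Phi(x,y)\big)\big(\nu(z)-\nu(z+d)\big)\nonumber\\
&+\big(\Phi(x,y-z\wedge d)+\Phi(x+z\wedge d,y)-2\Phi(x,y)\big)\nu(z)\Big\}\dx z.\label{eq:L2}
\end{align}
Each jump moves one endpoint of the interval $[x,y]$. The rates are nonnegative because $\nu$ decreases. Thus $\cL_2\Phi\le0$ at any point $x<y$ where $\Phi$ attains its maximum over $\{x\le y\}$.

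\begin{lem}\label{lem:twopoint}
Let $x<y$. For every smooth $f$ of at most logarithmic growth, $\cL_2[f]=[\cL f]$. Next, let $u\in\cB$ be smooth and $r=[u](x,y)$. Set $G(s)=|s|^{1+\alpha/2}$ if $r\neq0$, and $G(s)=s^2$ if $r=0$. Then, at $(x,y)$,
\begin{equation}\label{eq:twopoint}
\big|[\cL A(u)-a(u)\cL u]\big|\le\frac{10L}\alpha\Big(\cL_2\big(G([u])\big)-G'(r)\cL_2[u]\Big).
\end{equation}
Both statements also hold with $\partial_x^2$ and $\partial_x^2+\partial_y^2$ in place of $\cL$ and $\cL_2$.
\end{lem}

\medskip\noindent\emph{1. The interpolating equations.}
Let $\mu>0$, and mollify $A$ and $v_0$ at scale $\mu$ with a smooth compactly supported probability density. This does not increase $M$ or $L$. Let $\chi(t)$ be the indicator function of the union of the half steps $(\frac{t_{k-1}+t_k}2,t_k]$. For $\theta\in[0,1]$, let $u=u^\theta$ solve
\begin{equation}\label{eq:homotopy}
\partial_tu+\lambda_\theta(t)\partial_xA(u)=\cM u,\qquad u_{|t=0}=v_0,
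\end{equation}
on $[0,t_n]$, where
$$\lambda_\theta=2(1-\theta)(1-\chi)+2\theta\chi,\qquad\cM=2\chi(t)\cL+\mu\partial_x^2.$$
This is a semilinear uniformly parabolic problem. The space derivative of the kernel generated by $\cM$ between times $s$ and $t$ has $\LL^1$ norm $\mathcal O((\mu(t-s))^{-1/2})$. The usual fixed point argument for Duhamel's formula and the maximum principle therefore give a global solution, with values in $[-1,1]$. It is continuous and piecewise $\mathcal C^1$ in time, and $\mathcal C^1$ in $\theta$, with values in each space $\{f\in\LL^\infty:f'\in W^{m,1}\}$. The derivative $e=\partial_\theta u$ is continuous in time with values in each $W^{m,1}$, and solves
$$\partial_te+\lambda_\theta\partial_x(a(u)e)-\cM e=-q'(t)\partial_xA(u),\qquad e_{|t=0}=0,\qquad q(t)=\int_0^t(4\chi-2).$$
Note that $|q|\le h$ and $q(t_k)=0$.

Put $\cA=\partial_t+\lambda_\theta a(u)\partial_x-\cM$, and define
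$$E(t,x)=\int_{-\infty}^x\big(e+q\,\partial_xA(u)\big),\qquad\mathcal D=\cM A(u)-a(u)\cM u.$$
Since $\cA u=0$, we have $\cA(A(u))=-\mathcal D$. In the equation for $E$ the terms containing $q'$ cancel, and
$$\cA E=-q\mathcal D,\qquad E_{|t=0}=0.$$
Finally, let $R$ solve $\cA R=0$, starting from the mollification of $H*|u_0|$. The functions $\partial_x(R\pm u)$ solve a linear Fokker--Planck equation with nonnegative data. Hence, at all times,
\begin{equation}\label{eq:R}
|\partial_xu|\le\partial_xR,\qquad\int\partial_xR=1.
\end{equation}
In particular $u(t,\cdot)\in\cB$.

\medskip\noindent\emph{2. The maximum principle.}
Let $K_0=10L/\alpha$. We claim that, for either sign,
$$\Phi(t,x,y):=\pm[E]-K_0h\big([R]-|[u]|^{1+\alpha/2}\big)\le0\qquad\text{for }x\le y.$$
This holds for $x=y$, and for $t=0$ by \eqref{eq:R}. Set $\cM_2=2\chi\cL_2+\mu(\partial_x^2+\partial_y^2)$ and
$$\cA_2=\partial_t+\lambda_\theta a(u(t,x))\partial_x+\lambda_\theta a(u(t,y))\partial_y-\cM_2.$$
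By Lemma \ref{lem:twopoint}, $\cA_2[f]=[\cA f]$. For $\psi(x)=\operatorname{arsinh}x$, the function $\cA\psi$ is bounded, so we can fix $C>\sup|\cA_2[\psi]|$.

Suppose that $\sup\Phi>0$. For small $\delta>0$, the function $\Phi-\delta([\psi]+Ct)$ has a positive supremum, and this supremum is attained. Indeed, $\Phi$ is bounded and tends to $0$, uniformly in time, when $x$ and $y$ go to the same infinity, while $[\psi]\to\infty$ in the other cases. At a maximum point we have $t>0$ and $x<y$.

Let $r$ and $G$ be as in Lemma \ref{lem:twopoint} at this point. If $r=0$, replace $|[u]|^{1+\alpha/2}$ by the smaller function $[u]^2$ in $\Phi$. The point remains a maximum. In both cases $\Phi$ is smooth in space near this point, and, with the time derivative taken from the left,
$$\cA_2\Phi\ge\delta(\cA_2[\psi]+C)>0.$$
On the other hand, $\cA_2[u]=\cA_2[R]=0$, so \eqref{eq:twopoint} gives
$$\cA_2\Phi=\mp q[\mathcal D]-K_0h\Big(\cM_2\big(G([u])\big)-G'(r)\cM_2[u]\Big)\le0.$$
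This contradiction proves the claim.

It follows that $|\partial_xE|\le K_0h\,\partial_xR$. At time $t_n$ we have $\partial_xE=e$. Integrating in $x$ and $\theta$, we obtain
\begin{equation}\label{eq:viscsplit}
\|u^1(t_n)-u^0(t_n)\|_{\LL^1}\le K_0h.
\end{equation}

\medskip\noindent\emph{3. Removing the regularization.}
As $\mu\to0$, the functions $u^\theta(t)$ stay in $\cB$, and by \eqref{eq:homotopy} they are equicontinuous in time as distributions. They are therefore relatively compact in $\mathcal C([0,t_n],\LL^1_{\rm loc})$. On each half step they satisfy the inequalities \eqref{eq:entropy}, with the coefficients of that half step, up to the vanishing term $\mu\iint\eta(u)\partial_x^2g$. Every limit is thus the entropy solution on each half step.

For $\theta=0$, the two halves of step $k$ act as $\cS_{h_k}$ and $P_{h_k}$, so $u^0(t_n)\to z_n$. For $\theta=1$, the limit is constant on the first half and solves \eqref{eq:frac} at double speed on the second, so $u^1(t_n)\to v^\sigma_{t_n}$. Fatou's lemma in \eqref{eq:viscsplit} ends the proof.\qed

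\subsection{Proof of Proposition \ref{prop:fluct}}\label{sec:fluct}

\emph{1. One step of the particle system.}
Let $\mathcal F_k$ be the $\sigma$-field generated by the system up to time $kh$. For a particle alive at time $(k-1)h$, let $Y_i$ be its position after adding the drift of step $k$ but not the noise. Set $W_0=\frac1N\sum_{i=1}^N\gamma_iH(\cdot-X_0^i)-v_0$ and, for $k\ge1$,
$$W_k=\frac1N\sum_{i\text{ alive at }(k-1)h}\gamma_i\big(H(\cdot-X_{kh}^i)-P_hH(\cdot-Y_i)\big).$$
Given $\mathcal F_{k-1}$, the summands are independent and centered. Thus $\E W_k(x)^2\le1/N$, and this also holds for $k=0$. Consequently,
\begin{equation}\label{eq:onenoise}
\E\|W_k\|_\varpi\le KN^{-1/2}.
\end{equation}
Define remainders $\rho_k$ by
\begin{equation}\label{eq:onestep}
v_0^N=v_0+W_0+\rho_0,\qquad v^N_{kh}=P_h\cT_hv^N_{(k-1)h}+W_k+\rho_k.
\end{equation}
We claim that
\begin{equation}\label{eq:rho}
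\sum_{k=0}^n\|\rho_k\|_{\LL^1}\le\frac\varepsilon2+2Mh+\frac{Lnh}N.
\end{equation}
First, at most $N/2$ pairs are ever killed, and each one changes $v^N$ by at most $\varepsilon/N$ in $\LL^1$. The rest of $\rho_k$ is the image under $P_h$ of
\begin{equation}\label{eq:drifterror}
\frac1N\sum_i\gamma_iH(\cdot-Y_i)-\cT_hv^N_{(k-1)h}.
\end{equation}
For $k\ge2$, the positions $X^i=X^i_{(k-1)h}$ are almost surely distinct, since $\sigma>0$. Let $\Xi_i$ be the interval of length $1/N$ between $v^N_{(k-1)h}(X^i-)$ and $v^N_{(k-1)h}(X^i)$. The definition of $\cT_h$ gives
$$\cT_hv^N_{(k-1)h}=\sum_i\gamma_i\int_{\Xi_i}H\big(\cdot-X^i-ha(\xi)\big)\dx\xi.$$
Since $|X^i+ha(\xi)-Y_i|\le Lh/N$ on $\Xi_i$, the $\LL^1$ norm of \eqref{eq:drifterror} is at most $Lh/N$. For $k=1$ positions may coincide, but both terms of \eqref{eq:drifterror} are within $Mh$ of $v_0^N$. This proves \eqref{eq:rho}. Using $\tilde a$ in \eqref{eq:euler} adds at most $nh\sup|\tilde a-a|$ to this bound.

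A last incomplete step has a decomposition like \eqref{eq:onestep}, with a noise satisfying \eqref{eq:onenoise} and a remainder of norm at most $2Mh+h\sup|\tilde a-a|$. Since $P_s\cT_s$ is Lipschitz for $\|\cdot\|_\varpi$, with a constant independent of $L$, it suffices to treat $t=nh\le T$.

\medskip\noindent\emph{2. Duality.}
We call \emph{admissible} any operator of the form
$$B\phi(x)=\int_0^1(P_h\phi)\big(x+b_\theta(x)\big)\dx\theta,\qquad\sup|b_\theta|\le Mh,\quad\TV(b_\theta)\le Lh.$$
Let $\cC_0$ be the set of measurable functions with $|\phi|\le\varpi$. Let $\cC_{m+1}$ be the convex hull of the images of $\cC_m$ under all admissible operators. These sets are deterministic. By \eqref{eq:weight},
\begin{equation}\label{eq:size}
|\phi|\le1\wedge K\varpi\qquad\text{for }\phi\in\cC_m,\ mh\le T.
\end{equation}

Put $w_k=v^N_{kh}-\bar v_{kh}$. By \eqref{eq:dual} and \eqref{eq:onestep}, there is an $\mathcal F_{k-1}$-measurable admissible operator $B_k$ such that
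$$\langle\phi,w_k\rangle=\langle B_k\phi,w_{k-1}\rangle+\langle\phi,W_k+\rho_k\rangle.$$
Take $\phi_n=\varpi\operatorname{sgn}(w_n)$ and $\phi_{k-1}=B_k\phi_k$. Then $\phi_k\in\cC_{n-k}$ and
$$\|w_n\|_\varpi=\sum_{k=0}^n\langle\phi_k,W_k+\rho_k\rangle.$$
In view of \eqref{eq:onenoise}, \eqref{eq:rho} and \eqref{eq:size}, it remains to prove that
\begin{equation}\label{eq:goal}
\E\sum_{k=1}^{n-1}\langle\phi_k,W_k\rangle\le KN^{-1/2}.
\end{equation}

\medskip\noindent\emph{3. A regularized supremum.}
The sum in \eqref{eq:goal} is not a martingale, because $\phi_k$ depends on the future. We replace it by a supremum over test functions, penalized by a quadratic form. This use of strong convexity goes back to Pisier \cite{Pisier} and is standard in online learning \cite{KST}. The quadratic form must be strong enough to absorb the small jumps, and yet grow slowly under every admissible operator.

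\begin{lem}\label{lem:form}
Let $h\le\tau\le T$. There is an equivalent Hilbert norm $\cR^{1/2}$ on $\LL^2(\mathrm dx/\varpi)$, with dual norm $\|f\|_*=\sup\{\langle\phi,f\rangle:\cR(\phi)\le1\}$, that has the following properties. If $\tau\le mh\le T$, $\phi\in\cC_m$ and $B$ is admissible, then
\begin{equation}\label{eq:growth}
\cR(\phi)\le K,\qquad\cR(B\phi)\le\cR(\phi)+Kh.
\end{equation}
Moreover, for every $x\in\R$,
\begin{equation}\label{eq:variance}
\E\|H(\cdot-x-\sigma Z_h)-H(\cdot-x)\|_*^2\le Kh\tau^{-1/2}.
\end{equation}
\end{lem}

Split $\{1,\dots,n-1\}$ into the blocks $\{k:2^j\le n-k<2^{j+1}\}$, $j\ge0$. Fix a nonempty block $\{k_0,\dots,k_1\}$ and apply the lemma with $\tau=2^jh$. By conditional independence and \eqref{eq:variance},
\begin{equation}\label{eq:Wstar}
\E\|W_k\|_*^2\le\frac{Kh}{N\sqrt\tau}.
\end{equation}
Define adapted random linear forms by $\Lambda_{k_0-1}=0$ and $\Lambda_k(\phi)=\Lambda_{k-1}(B_k\phi)+\langle\phi,W_k\rangle$. We identify them with elements of $\LL^1(\varpi\dx x)$. The block contributes $\Lambda_{k_1}(\phi_{k_1})$ to the sum in \eqref{eq:goal}.

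For $\delta>0$, consider the convex Lipschitz function on $\LL^1(\varpi\dx x)$ given by
$$F_k(\Lambda)=\sup_{\phi\in\cC_{n-k}}\big\{\Lambda(\phi)-\delta\cR(\phi)\big\}.$$
Write two elements of $\cC_{n-k}$ as $\phi\pm\psi$. Their midpoint $\phi$ is in $\cC_{n-k}$, so the parallelogram identity gives
\begin{align*}
\tfrac12\big(F_k(\Lambda+W)+F_k(\Lambda-W)\big)&\le F_k(\Lambda)+\sup_\psi\big\{\langle\psi,W\rangle-\delta\cR(\psi)\big\}\\
&=F_k(\Lambda)+\frac{\|W\|_*^2}{4\delta}.
\end{align*}
We use this with the $\mathcal F_{k-1}$-measurable form $\Lambda=\Lambda_{k-1}\circ B_k$ and with $W=W_k-W_k'$, where $W_k'$ is a conditionally independent copy of $W_k$ given $\mathcal F_{k-1}$. Jensen's inequality and the conditional symmetry of $W$ yield
$$\E F_k(\Lambda_k)\le\E F_k(\Lambda+W)\le\E F_k(\Lambda)+\frac{\E\|W_k\|_*^2}{2\delta}.$$
Since $B_k$ maps $\cC_{n-k}$ into $\cC_{n-k+1}$, \eqref{eq:growth} gives $F_k(\Lambda)\le F_{k-1}(\Lambda_{k-1})+K\delta h$. The block has at most $\tau/h$ elements, and $F_{k_0-1}(0)\le0$. Summing over the block and using \eqref{eq:Wstar}, we find
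$$\E\Lambda_{k_1}(\phi_{k_1})\le\E F_{k_1}(\Lambda_{k_1})+K\delta\le K\delta+\frac{K\sqrt\tau}{\delta N}.$$
For $\delta=\tau^{1/4}N^{-1/2}$, the right-hand side is $K\tau^{1/4}N^{-1/2}$. The sum over the values $\tau=2^jh\le T$ is geometric, and \eqref{eq:goal} follows.\qed

\subsection{Proofs of Lemmas \ref{lem:between} to \ref{lem:form}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:between}]
Let $D(s)$ be the left-hand side of \eqref{eq:order}. Fix $|s|\le2\kappa$ and set
$$\underline m=\min(f(\cdot+s),g),\qquad\overline m=\max(f(\cdot+s),g),\qquad\zeta(x)=\inf_y\Big\{\overline m(y)+\frac{|x-y|}\ell\Big\}.$$
Then $\zeta$ is $\frac1\ell$-Lipschitz and $-1\le\zeta\le\overline m$. Considering the two possible orders of $f(x+s)$ and $g(x)$, we get
\begin{equation}\label{eq:cost}
\int\big(f(\cdot+s)-\zeta\big)^++\int(\zeta-g)^+=D(s)+\int(\underline m-\zeta)^+.
\end{equation}

Call an open interval \emph{steep} if its endpoints $x,y$, taken in a suitable order, satisfy $\underline m(x)-\overline m(y)>|x-y|/\ell$. Its \emph{height} is $\underline m(x)-\overline m(y)$. Let $J$ be the supremum of the total height of a finite, possibly empty, family of disjoint steep intervals. Then $J\le\TV(g)\le1$, and every such family has total length at most $\ell J$.

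By the definition of $\zeta$, we have $\underline m-\zeta\le J$, and a point where $\underline m>\zeta$ is an endpoint of a steep interval. By continuity, it lies inside a slightly longer one. A compact subset of $\{\underline m>\zeta\}$ is therefore covered by finitely many steep intervals, and a minimal subcover splits into two families of disjoint intervals. Thus $\{\underline m>\zeta\}$ has measure at most $2\ell J$, and
\begin{equation}\label{eq:costJ}
\int(\underline m-\zeta)^+\le2\ell J^2.
\end{equation}

We next bound $J$ through a second difference of $D$. For every $s'$,
$$D(s')=\int_{-1}^1\sum_{U,V}|(U-s')\cap V|\dx\xi,$$
where $U$ and $V$ run over the components of $\{f>\xi\}$ and $\{g<\xi\}$. Since $f\le g$, the intervals $U$ and $V$ are disjoint. Let $d$ be their distance. Both are longer than $3\kappa$, so for $|s'|\le3\kappa$ the overlap equals $(s'-d)^+$ if $U$ is on the right of $V$, and $(-s'-d)^+$ otherwise. For $t=\kappa J/2$, it follows that
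\begin{equation}\label{eq:second}
D(s+t)+D(s-t)-2D(s)=\int_{-1}^1\sum_{U,V}(t-d_{U,V})^+\dx\xi.
\end{equation}
Here $d_{U,V}=|\inf(U-s)-\sup V|$ if $U$ is on the right of $V$, and $d_{U,V}=|\sup(U-s)-\inf V|$ otherwise.

Take a steep interval, say with $y<x$, and a level $\overline m(y)<\xi<\underline m(x)$. The component $V$ containing $y$ ends in $(y,x)$, and the translated component $U-s$ containing $x$ begins in $(y,x)$. The interval $U$ is on the right of $V$, since otherwise these two endpoints would be at distance at least $6\kappa-|s|>\ell$. Hence $d_{U,V}\le\ell J$. The case $x<y$ is symmetric. At a given level, disjoint steep intervals give different pairs $(U,V)$, because each contains the endpoint of $V$ that faces $U$.

The quantity \eqref{eq:second} is therefore at least $J(t-\ell J)=9\ell J^2$. By \eqref{eq:order},
$$2D(s)+9\ell J^2\le\frac{s^2+t^2}\kappa=\frac{s^2}\kappa+5\ell J^2.$$
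Thus $D(s)+2\ell J^2\le s^2/(2\kappa)$, and we conclude with \eqref{eq:cost} and \eqref{eq:costJ}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twopoint}]
For both choices of $G$ we have $G''\ge\alpha/2$ on $[-1,1]$. For the second derivative, the first statement is obvious. The left-hand side of \eqref{eq:twopoint} is then at most $L(u'(x)^2+u'(y)^2)$, and the bracket on the right equals $G''(r)(u'(x)^2+u'(y)^2)$. This settles the local case, and with it $\alpha=2$.

Let $\alpha<2$. The jumps of $y$ and of $x$ in \eqref{eq:L2} act on a function of one variable by
\begin{align*}
\cL^+f&=\int_0^\infty\Big\{(f(y+z)-f(y))(\nu(z)-\nu(z+d))+(f(y-z\wedge d)-f(y))\nu(z)\Big\}\dx z,\\
\cL^-f&=\int_0^\infty\Big\{(f(x-z)-f(x))(\nu(z)-\nu(z+d))+(f(x+z\wedge d)-f(x))\nu(z)\Big\}\dx z.
\end{align*}
Subtracting these from $\cL f(y)$ and $\cL f(x)$ leaves the same remainder:
$$\cL f(y)-\cL^+f=\cL f(x)-\cL^-f=I(f),$$
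where
$$I(f)=\int_0^\infty\big(f(y+z)-f(y)+f(x-z)-f(x)\big)\nu(z+d)\dx z.$$
Since $\cL_2[f]=\cL^+f-\cL^-f$, the first statement follows. We also obtain
\begin{align*}
[\cL A(u)-a(u)\cL u]={}&\big(\cL^+A(u)-a(u(y))\cL^+u\big)\\
&-\big(\cL^-A(u)-a(u(x))\cL^-u\big)-[a(u)]\,I(u).
\end{align*}
Let $r'$ denote the value of $[u]$ after a jump, and let $\Gamma$ be the integral of $(r'-r)^2$ against the jump rates in \eqref{eq:L2}. Only one endpoint moves at each jump, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\big|[\cL A(u)-a(u)\cL u]\big|\le\frac L2\Gamma+L|r|\,|I(u)|.
\end{equation}

Let $\mathcal G$ be the bracket on the right of \eqref{eq:twopoint}. It is the integral of the nonnegative quantity $G(r')-G(r)-G'(r)(r'-r)$ against the same rates. Hence $\mathcal G\ge\frac\alpha4\Gamma$, which is enough when $r=0$.

Suppose that $r\ne0$, and put $\bar\nu=\int_d^\infty\nu$. The jumps that shrink the interval to a point have total rate $2\bar\nu$ and give $r'=0$. Keeping only these, we get
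$$\mathcal G\ge\alpha\bar\nu|r|^{1+\alpha/2}.$$
The exponent conjugate to $1+\alpha/2$ is at least $2$. For $|\Delta|\le1$, Young's inequality therefore yields
$$|r|\,|\Delta|\le|r|^{1+\alpha/2}\Big(\frac zd\Big)^{\alpha/2}+\Delta^2\,\frac dz.$$
We apply it to both increments of $u$ in $I(u)$. From the form of $\nu$,
$$\frac dz\,\nu(z+d)\le\nu(z)-\nu(z+d),\qquad\int_0^\infty\Big(\frac zd\Big)^{\alpha/2}\nu(z+d)\dx z\le\int_d^\infty\Big(\frac zd\Big)^{\alpha/2}\nu(z)\dx z=2\bar\nu.$$
Thus $|r|\,|I(u)|\le4\bar\nu|r|^{1+\alpha/2}+\Gamma\le8\mathcal G/\alpha$. Inserting this in \eqref{eq:taylor} gives \eqref{eq:twopoint}.
\end{proof}

For $\alpha\ge1$, the proof of Lemma \ref{lem:form} needs some regularity of the test functions at distances larger than $h$. When $\alpha=1$, the next lemma is a discrete one-dimensional version of Silvestre's H\"older estimate for bounded drifts \cite{Silvestre}. We prove it by reflection, as in \cite{LR,KNV}, because we need an exponent proportional to $\sigma$.

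\begin{lem}\label{lem:modulus}
Let $\alpha\ge1$ and $h\le\tau\le mh$. Every $\phi\in\cC_m$ satisfies
$$|\phi(x)-\phi(y)|\le K\omega(x-y),\qquad\omega(z)=1\wedge\Big(\frac{|z|+h}{\ell_\tau}\Big)^\beta.$$
For $\alpha>1$, $\beta=1$ and $\ell_\tau=\min(\sigma\tau^{1/\alpha},\sigma^{\alpha/(\alpha-1)})$. For $\alpha=1$, $\ell_\tau=\tau$ and $\beta=c_0\sigma\le1/4$, where $c_0>0$ depends only on $M$ and $\bar\sigma$.
\end{lem}

\begin{proof}
By convexity, it suffices to treat $\phi^{(m)}$, where $\phi^{(0)}\in\cC_0$ and each $\phi^{(i)}$ is the image of $\phi^{(i-1)}$ under an admissible operator. All these functions are bounded by $1$.

Let $\alpha>1$. Put $\psi^{(i)}=P_h\phi^{(i-1)}$ and $\lambda_i=\operatorname{Lip}(\psi^{(i)})$. Then $\|\phi^{(i)}-\psi^{(i)}\|_\infty\le Mh\lambda_i$ and
$$\psi^{(m)}=P_{mh}\phi^{(0)}+\sum_{i=1}^{m-1}P_{(m-i)h}(\phi^{(i)}-\psi^{(i)}).$$
By scaling, $\operatorname{Lip}(P_tf)\le c\|f\|_\infty/(\sigma t^{1/\alpha})$ with $c=c(\alpha)$. Hence
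$$\lambda_m\le\frac c{\sigma(mh)^{1/\alpha}}+\sum_{i=1}^{m-1}\frac{cMh\lambda_i}{\sigma((m-i)h)^{1/\alpha}}.$$
Moreover, $h\sum_{i=1}^{m-1}(ih)^{-1/\alpha}((m-i)h)^{-1/\alpha}\le K(mh)^{1-2/\alpha}$. Let $t_*=c'\sigma^{\alpha/(\alpha-1)}$ with $c'=c'(\alpha,M)$ small enough. By induction, $\lambda_m\le2c/(\sigma(mh)^{1/\alpha})$ for $m\le m_*:=\max(1,\lfloor t_*/h\rfloor)$. For $m>m_*$, we apply this bound starting from $\phi^{(m-m_*)}$ and use $m_*h\ge t_*/2$. In all cases $\lambda_m\le K/\ell_\tau$. Finally, $|\phi^{(m)}(x)-\phi^{(m)}(y)|\le\lambda_m(|x-y|+2Mh)$.

Let $\alpha=1$. We show by induction that
\begin{equation}\label{eq:holder}
|\phi^{(m)}(x)-\phi^{(m)}(y)|\le2\Big(\frac{|x-y|+h}{(m+1)h}\Big)^\beta.
\end{equation}
This is clear for $m=0$. Let $p$ be the density of $\sigma Z_h$. For $d>0$, put
$$\varrho(z)=p(z-d/2)-p(z+d/2),\qquad p_d=\PP(|\sigma Z_h|>d/2)=\frac2\pi\arctan\frac{2\sigma h}d.$$
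The function $\varrho$ is odd and nonnegative on $\R_+$, with $\int_0^\infty\varrho=1-p_d$ and $\int_0^\infty2z\varrho(z)\dx z=d$. Also,
$$P_h\phi(x+d/2)-P_h\phi(x-d/2)=\int_0^\infty\big(\phi(x+z)-\phi(x-z)\big)\varrho(z)\dx z.$$
By \eqref{eq:holder} and H\"older's inequality, the increments of $P_h\phi^{(m)}$ at distance $d$ are at most $2(1-p_d)^{1-\beta}\big(\frac{d+h}{(m+1)h}\big)^\beta$. This bound increases with $d$.

There is $c=c(M,\bar\sigma)>0$ such that $p_{d+2Mh}\ge c\sigma h/(d+h)$ for all $d>0$. In particular $c\sigma\le1$. Take $\beta=c\sigma/(4M+4)$. The displacements $b_\theta$ increase distances by at most $2Mh$. The increments of $\phi^{(m+1)}$ at distance $d$ are therefore at most
$$2\Big(\frac{d+h}{(m+2)h}\Big)^\beta\exp\Big(-\frac{c\sigma h}{2(d+h)}+\frac{2M\beta h}{d+h}+\frac\beta{m+1}\Big).$$
If $d+h\le(m+2)h$, then $\frac1{m+1}\le\frac{2h}{d+h}$, and the exponential is at most $1$. Otherwise \eqref{eq:holder} at rank $m+1$ follows from $|\phi^{(m+1)}|\le1$.
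\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:form}]
We set $\cR=\cR_0+\cR_1$, where
$$\cR_0(\phi)=\int\frac{\phi^2}\varpi,\qquad\cR_1(\phi)=\iint Q(x-y)\big(\phi(x)-\phi(y)\big)^2\dx x\dx y.$$
For $\alpha<1$ we take $Q=0$. For $\alpha\ge1$, with the notation of Lemma \ref{lem:modulus}, we take
$$Q(z)=\frac\beta{|z|+h}\Big(\frac{\ell_\tau}{|z|+h}\Big)^{5\beta/4}.$$
As $Q$ is integrable, $\cR$ is equivalent to $\cR_0$. The change of variable $s=(|z|+h)/\ell_\tau$ shows that, uniformly in $\beta\in(0,1]$,
\begin{equation}\label{eq:Q}
\int Q\omega^2\le\int Q\omega^{3/2}\le K,\qquad\sup Q\omega^2\le\frac1h.
\end{equation}

We also need an elementary inequality. If $f\ge0$ is continuous, bounded and integrable, and $b$ has bounded variation, then
\begin{equation}\label{eq:degree}
\int f(x+b(x))\dx x\le\int f+\|f\|_\infty\TV(b).
\end{equation}
For smooth $b$, it follows from $\int f(x+b)(1+b')=\int f$, which does not require $x+b(x)$ to be monotone. The general case follows by mollification and Fatou's lemma.

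\medskip\noindent\emph{Proof of \eqref{eq:growth} for $\cR_0$.}
The bound $\cR_0(\phi)\le K$ comes from \eqref{eq:size}. Let $\psi=P_h\phi$, a continuous function with $|\psi|\le K\varpi$. By convexity of $\cR_0$ and $\cR_1$, we may assume that $B\phi(x)=\psi(x+b(x))$ for a single function $b$. The Cauchy--Schwarz inequality gives $\psi^2\le P_h(\phi^2/\varpi)\,P_h\varpi$, so $\cR_0(\psi)\le e^{Kh}\cR_0(\phi)$. By \eqref{eq:weight} and \eqref{eq:degree} with $f=\psi^2/\varpi$,
$$\cR_0(B\phi)\le e^{Mh}\big(\cR_0(\psi)+Kh\big)\le\cR_0(\phi)+Kh.$$

\medskip\noindent\emph{Proof of \eqref{eq:growth} for $\cR_1$.}
Here $\alpha\ge1$, so $\varpi=(1+x^2)^{-1}$. By Lemma \ref{lem:modulus} and \eqref{eq:size},
$$\int\big(\phi(x+z)-\phi(x)\big)^2\dx x\le K\int\big(\omega(z)\wedge\varpi(x)\big)^2\dx x\le K\omega(z)^{3/2}.$$
Hence $\cR_1(\phi)\le K$ by \eqref{eq:Q}. The function $\psi$ is an average of translates of $\phi$. It therefore has the modulus $K\omega$, and $\cR_1(\psi)\le\cR_1(\phi)$.

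For $|z'-z|\le2Mh$, the numbers $|z|+h$ and $|z'|+h$ are comparable, so
$$\omega(z')\le K\omega(z),\qquad|Q(z')-Q(z)|\le KQ(z)\frac{|z'-z|}{|z|+h}.$$
Also, $\int|b(x+z)-b(x)|\dx x\le Lh|z|$. With $\Theta(x,y)=Q(x-y)(\psi(x)-\psi(y))^2$, we deduce that
$$\cR_1(B\phi)\le\iint\Theta\big(x+b(x),y+b(y)\big)\dx x\dx y+Kh\int Q\omega^2.$$
By \eqref{eq:Q}, $\Theta\le K/h$, and the integral of $\Theta$ in either variable is at most $K$. Applying \eqref{eq:degree} in $y$ shows that $f(x)=\int\Theta(x,y+b(y))\dx y$ is bounded by $K$. We now apply \eqref{eq:degree} to $f$, and then to $y\mapsto\int\Theta(x,y)\dx x$:
$$\iint\Theta\big(x+b(x),y+b(y)\big)\le\iint\Theta\big(x,y+b(y)\big)+Kh\le\cR_1(\psi)+Kh.$$
This completes the proof of \eqref{eq:growth}.

\medskip\noindent\emph{Proof of \eqref{eq:variance}.}
Up to its sign, the function in \eqref{eq:variance} is the indicator of an interval $U$ of length $|\sigma Z_h|$. Let $S(\xi)=2\int Q(z)(1-\cos\xi z)\dx z$. We have $\cR\ge\cR_0$, and $\cR(\phi)\ge\frac1{2\pi}\int(1+S)|\hat\phi|^2$ by Plancherel's formula. By duality,
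$$\|\mathbf1_U\|_*^2\le\int\varpi,\qquad\|\mathbf1_U\|_*^2\le K\int\frac{|U|^2\wedge\xi^{-2}}{1+S(\xi)}\dx\xi.$$
From $1\wedge z^2\le K\int_0^1(1-\cos sz)\dx s$, we get $\E(1\wedge|\xi\sigma Z_h|^2)\le Kh\sigma^\alpha|\xi|^\alpha$. We use the first bound on the event $|U|>1$, which has probability at most $Kh$, and the second on its complement. The frequencies $|\xi|\le1$ and $|\xi|\ge1/h$ each contribute at most $Kh$. Therefore
$$\E\|\mathbf1_U\|_*^2\le Kh(1+\mathcal V),\qquad\mathcal V=\sigma^\alpha\int_1^{1/h}\frac{\xi^{\alpha-2}}{1+S(\xi)}\dx\xi.$$

If $\alpha<1$, then $\mathcal V\le K$. If $\alpha\ge1$, the kernel $Q$ decreases on $\R_+$. Comparing successive periods of the cosine, we obtain
$$S(\xi)\ge4\int_{2\pi/\xi}^\infty Q\ge K^{-1}(\ell_\tau\xi)^{5\beta/4},\qquad0<\xi\le1/h.$$
For $\alpha=1$ we have $\beta=c_0\sigma$, so
$$\mathcal V\le\sigma\log^+\frac1\tau+K\frac\sigma\beta\le K\Big(1+\log^+\frac1\tau\Big).$$
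For $\alpha>1$ we have $0<\alpha-1<5/4$, so
$$\mathcal V\le K\sigma^\alpha\ell_\tau^{1-\alpha}=K\max\big(1,\sigma\tau^{1/\alpha-1}\big).$$
Since $\tau\le T$, in all three cases $1+\mathcal V\le K\tau^{-1/2}$.
\end{proof}

\section{Optimality of the rates}

The simulations in \cite[Section 4.1]{JR} use $h=10/N$ and $\varepsilon=40/N$ to test the dependence on $N$, and $\varepsilon=4h$ with a large $N$ to test the dependence on $h$. Theorem \ref{theo:frac} gives the orders $N^{-1/2}$ and $h$ suggested there. The following examples show that, for each $\alpha$, no term in Theorems \ref{theo:frac} and \ref{theo:inv} can be replaced by one of smaller order.

\subsection{Constant viscosity}

\emph{Number of particles.} Let $A=0$, $v_0=H$ and $t>0$. Then $Nv_t^N(x)$ is binomial with parameter $v_t^\sigma(x)\in(0,1)$. By the central limit theorem and Fatou's lemma,
$$\liminf_{N\to\infty}\sqrt N\,\E\|v_t^N-v_t^\sigma\|_w\ge\sqrt{\frac2\pi}\int\sqrt{v_t^\sigma(1-v_t^\sigma)}\,\frac{\mathrm dx}{1+x^2}>0.$$

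\medskip\noindent\emph{Time step.} Let $A(v)=v^2/2$ and $v_0=H$. All particles start at the origin with drift $1$, so $\E v_h^N=P_hH(\cdot-h)$. Put $g(x)=(1+x^2)^{-1}$. The solution $v_s^\sigma$ is nondecreasing with values in $[0,1]$, so $\partial_xA(v_s^\sigma)$ is a positive measure of mass at most $1/2$. Duhamel's formula then gives $\langle g,P_hH-v_h^\sigma\rangle\le h/2$. On the other hand,
$$\langle g,P_hH-\E v_h^N\rangle=\int_0^hP_hg(x)\dx x=h+o(h).$$
Hence $\E\|v_h^N-v_h^\sigma\|_w\ge h/2-o(h)$, uniformly in $N$.

\medskip\noindent\emph{Killing distance.} Let $v_0=\frac12\mathbf1_{[0,\varepsilon/2)}$, which is allowed because $K$ does not depend on the datum. With the killing rule of \cite{JR}, all survivors at time $0$ have the same sign, so $|v_0^N|\le|\frac1N\sum_i\gamma_i|$. The mean error at time $0$ is thus at least $(\frac12-N^{-1/2})\arctan(\varepsilon/2)$.

\subsection{Vanishing viscosity}

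Let $A=0$, $v_0=H$ and $t>0$. Then $\E v_t^N=P_tH$ and $v_t^0=H$, so
$$\E\|v_t^N-v_t^0\|_w\ge\|P_tH-H\|_w=\E\arctan|\sigma Z_t|.$$
As $\sigma\to0$, the right-hand side is of exact order $e_\alpha(\sigma)$.

The order $h$ in Proposition \ref{prop:collapse} is optimal as well. For $\sigma=0$ and $A(v)=v(1-v)/2$, the function $H$ is a stationary entropy shock, while $\|\cT_hH-H\|_{\LL^1}=h/4$.

\end{document}
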